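\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\title[K\"ahler orbifolds with psef tangent sheaf]
{A simple proof of the structure theorem\\ for compact K\"ahler orbifolds\\ with pseudo-effective tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a simpler proof of a theorem of Matsumura and Zhong: if a compact K\"ahler variety with quotient singularities has pseudo-effective tangent sheaf, then some finite quasi-\'etale cover of it is a flat family of rationally connected varieties over a complex torus. The flatness criterion for pseudo-effective sheaves, on which the original proof rests, is replaced by an estimate for Lelong numbers that follows from the inequalities of Cauchy and Hadamard. Maximally quasi-\'etale covers, weakly regular foliations, and the Lipman--Zariski theorem are not needed.
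\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler variety whose tangent sheaf is semi-positive in some sense is expected to be built from a complex torus and a rationally connected variety. For manifolds with nef tangent bundle, this was established in \cite{DPS94}. Here we are concerned with the following weaker condition.

\begin{defn}[{\cite[Definition 2.1 and Proposition 2.4 (2)]{Mat23}}]\label{def-psef}
A torsion-free sheaf $\mathcal E$ on a normal compact K\"ahler variety $X$ is \textit{pseudo-effective} if the following holds for some K\"ahler form $\omega_X$ with local potentials. Over the part of $X_{\reg}$ where $\mathcal E$ is locally free, each $\Sym^m\mathcal E$ $(m\geq1)$ carries a singular Hermitian metric whose dual metric $g_m$ makes $\log|e|_{g_m}$ an $\omega_X$-psh function for every non-zero local holomorphic section $e$ of $\Sym^m\mathcal E^\vee$.
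\end{defn}

Varieties with pseudo-effective tangent sheaf were described in \cite{HIM22} in the smooth projective case, in \cite{IMZ} in the singular projective case, and in \cite{MQ26} in the smooth K\"ahler case. The purpose of this paper is to give a simpler proof of the following theorem of Matsumura and Zhong.

\begin{thm}[{\cite[Theorem 1.5]{MZa}}]\label{thm-main}
Let $X$ be a compact K\"ahler variety with quotient singularities, and suppose that $T_X$ is pseudo-effective. Then there are a finite quasi-\'etale cover $X'\to X$ and a fibration $\alpha\colon X'\to A$ such that:
\begin{itemize}
\item[$(1)$] $\alpha$ is flat, and it maps each irreducible component of the singular locus of $X'$ onto $A$.
\item[$(2)$] $A$ is a complex torus.
\item[$(3)$] All fibers of $\alpha$ are reduced, irreducible, projective, klt, and rationally connected. The tangent sheaf of a very general fiber is pseudo-effective.
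\end{itemize}
\end{thm}

Here ``very general'' means outside a countable union of proper analytic subsets of $A$. The proof also shows that $\alpha$ is projective, that it is a product locally on $X'$, and, as in \cite{MZa}, that some resolution of $X'$ is smooth over $A$.

Let us compare the two proofs. Both begin with a maximal rationally connected (MRC) fibration and with Ou's theorem that the canonical bundle of its base is pseudo-effective. From there, \cite{MZa} uses:
\begin{itemize}
\item the existence of maximally quasi-\'etale covers, which depends on the minimal model program;
\item the flatness criterion of \cite{CDM}, which depends on Hermitian--Einstein metrics over singular spaces, positivity of direct images, and a singular version of Simpson's theorem;
\item a K\"ahler version of \cite[Theorem 4.6]{DGP24} on weakly regular foliations, whose proof is deferred to another paper;
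\item a comparison of fundamental groups and the Lipman--Zariski theorem for klt spaces.
\end{itemize}
We use none of these. Instead, we regard $X$ as an orbifold and study one sequence of functions: the normalized logarithmic determinants $w_m$ of $g_m$ on the symmetric powers of the conormal sheaf $V$ of the MRC fibration. Their Lelong numbers are $O(1/m)$, and this has two consequences. First, the MRC foliation is regular, so that its leaf space $Y$ is a K\"ahler orbifold with $c_1(Y)=0$. Second, $V^\vee$ is nef, which forces a Ricci-flat metric on $Y$ to be flat. Bieberbach's theorem then provides both the torus and the cover.

Several ideas are borrowed. Proving regularity by means of Lelong numbers goes back to \cite{DPS94,HIM22} and is also done in \cite{MZa}. The plan of proving nefness by bounding Lelong numbers on the projectivized bundle in terms of the determinant is due to Wu \cite{Wu22}, who carried it out on manifolds with Segre currents. Our Lemma \ref{lem-key}, which we have not found in the literature, obtains such a bound in a few lines. Other sources are indicated where they are used. We do not treat the weaker structure theorem for klt varieties \cite[Theorem 1.6]{MZa}, which was made unconditional in \cite{MZb}.

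\section{Preliminary results}

All orbifolds are complex, connected, and effective. Forms, bundles, psh functions, and Lelong numbers $\nu(\cdot,\cdot)$ on an orbifold are understood in the charts. We write $dd^c=\sqrt{-1}\partial\bar\partial$ and normalize $\nu(\log|z|,0)=1$. A variety $X$ with quotient singularities is an orbifold with charts $q\colon U\to U/G\subset X$, where $G\subset \mathrm U(n)$ is a finite group without pseudo-reflections; such a chart is \'etale over $X_{\reg}$. We freely use the fact that psh functions on a manifold extend across analytic subsets of codimension at least two.

The first two lemmas are well known.

\begin{lem}\label{lem-kahler}
Let $(X,\omega_X)$ be a compact K\"ahler variety with quotient singularities. Then $X$ has an orbifold K\"ahler form $\omega\geq\omega_X$. Moreover, the Lelong numbers of all $\omega$-psh functions are bounded by one constant $C_0$.
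\end{lem}

\begin{proof}
Take finitely many charts with linear coordinates $z_i$, and a subordinate partition of unity $\chi_i$ whose members are smooth in local embeddings of $X$. Put $u=\sum\chi_i|z_i|^2$. If $v\neq0$ is a tangent vector in a chart with $\omega_X(v,\bar v)=0$, then $v$ maps to zero under a local embedding of $X$. Hence $\partial\chi_i$ and $dd^c\chi_i$ vanish on $v$, and $dd^cu$ is positive on $v$. By compactness, $\omega_X+\e\,dd^cu>0$ for small $\e>0$. Let $\omega$ be a large multiple of this form.

For any $\omega$-psh function $u$, the measure $(\omega+dd^cu)\wedge\omega^{n-1}$ has mass $\int_X\omega^n$. This bounds the mass on balls of a fixed radius in finitely many charts, and hence the Lelong numbers.
\end{proof}

\begin{lem}[{cf.~\cite{BP08,Rau15}}]\label{lem-psh}
Let $g$ be a singular Hermitian metric on a trivial bundle over a domain in $\C^n$ such that $\log|e|_g$ is psh for all non-zero local holomorphic sections $e$. Then $(z,v)\mapsto\log|v|_{g(z)}$ is psh, and so is $\log\det(\langle e_i,e_j\rangle_g)$ for generically independent holomorphic sections $e_1,\dots,e_k$.
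\end{lem}

\begin{proof}
Convolution with radial kernels gives smooth metrics decreasing to $g$. For these metrics $|e|^2$ is psh for every holomorphic $e$, so they are Griffiths semi-negative, and so are their exterior powers. Both assertions therefore hold for them, and pass to the decreasing limit.
\end{proof}

Fix $s\geq1$ and put $N_m=\binom{m+s-1}{s-1}$. Given a semi-positive Hermitian form $g$ on the $m$-th symmetric power of a vector space, and vectors $\xi=(\xi_1,\dots,\xi_s)$ in that space, we set
\[
D_g(\xi)\coloneqq\frac{s}{2mN_m}\log\det\big(\langle\xi^I,\xi^J\rangle_g\big)_{|I|=|J|=m},
\qquad \xi^I=\xi_1^{I_1}\cdots\xi_s^{I_s}.
\]
Since $\det\Sym^mM=(\det M)^{mN_m/s}$ for $M\in\mathrm{GL}(s,\C)$, we have
\begin{equation}\label{eq-D}
D_g(M\xi)=D_g(\xi)+\log|\det M|,\qquad D_{e^{2\rho}g}(\xi)=D_g(\xi)+\frac sm\rho .
\end{equation}
The next lemma is the key to the paper. The point is that the lower bound does not depend on $m$.

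\begin{lem}\label{lem-key}
Let $U\subset\C^n$ be a ball centered at $0$, and let $e_1,\dots,e_s$ be the standard basis of $\C^s$. Let $g(z)$ be a bounded family of semi-positive Hermitian forms on $\Sym^m\C^s$, defined for $z\in U$ outside a proper analytic subset. Assume that
\[
\Phi(z,\zeta)=\frac1m\log\big|(e_1+\zeta_2e_2+\dots+\zeta_se_s)^m\big|_{g(z)}
\quad\text{and}\quad w(z)=D_{g(z)}(e_1,\dots,e_s)
\]
extend to psh functions on $U\times\C^{s-1}$ and $U$. If $\nu(\Phi,(0,0))\geq\e$ with $0<\e\leq1$, then $\nu(w,0)\geq(\e/4)^s$.
\end{lem}

\begin{proof}
Near the origin, the assumption gives
\[
\big|(e_1+\zeta_2e_2+\dots+\zeta_se_s)^m\big|_{g(z)}\leq C(|z|+|\zeta|)^{m\e}.
\]
The coefficients of this polynomial in $\zeta$ are positive integer multiples of the monomials $e^I$. Cauchy's inequality on the torus $|\zeta_2|=\dots=|\zeta_s|=|z|$ thus yields
\[
|e^I|_{g(z)}\leq C'|z|^{m\e-(I_2+\dots+I_s)}.
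\]
Put $k=\lfloor m\e/2\rfloor$. The $N_k$ monomials with $I_2+\dots+I_s\leq k$ have norm $O(|z|^{m\e/2})$, and the others have bounded norm. By Hadamard's inequality,
\[
w(z)\leq\frac{s}{mN_m}\sum_{|I|=m}\log|e^I|_{g(z)}\leq\frac{s\e}{2}\,\frac{N_k}{N_m}\log|z|+O(1).
\]
It remains to note that $N_k/N_m=\prod_{j=1}^{s-1}\frac{k+j}{m+j}\geq\big(\frac{k+1}{m+1}\big)^{s-1}\geq(\e/4)^{s-1}$.
\end{proof}

On a manifold, the following lemma is a consequence of Demailly's regularization theorem \cite{Dem92}. We prove it for orbifolds by the gluing method of \cite{BK07}.

\begin{lem}\label{lem-nef}
Let $(P,\omega_P)$ be a compact K\"ahler orbifold and $\theta$ a smooth closed real $(1,1)$-form. Suppose that for every $\e>0$ there is a $(\theta+\e\omega_P)$-psh function whose Lelong numbers are all less than $\e$. Then $\int_P\theta^k\wedge\gamma\geq0$ whenever $\gamma$ is a product of $\dim P-k$ smooth closed semi-positive $(1,1)$-forms.
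\end{lem}

\begin{proof}
Write $B_r$ for the ball of radius $r$. Choose finitely many charts $B_4/G_i$, with $G_i$ unitary, such that the sets $B_1/G_i$ cover $P$. By compactness, the changes of charts between points of $\overline B_2$ are defined on balls of a uniform radius and have a common Lipschitz constant $K>1$.

Let $u$ be the function given for $\e$, and let $\rho_i$ be an invariant potential of $\theta+\e\omega_P$ in the $i$-th chart. For small $\delta>0$, the function
\[
u_i^\delta(z)\coloneqq\sup_{|z'-z|\leq\delta}(u+\rho_i)(z')-\rho_i(z)
\]
is $G_i$-invariant, $(\theta+\e\omega_P)$-psh and continuous near $\overline B_2$, and it is convex in $\log\delta$. As $\delta\downarrow0$, the difference $u_i^{K\delta}-u_i^\delta$ decreases to $\nu(u,\cdot)\log K$. By Dini's argument, it is less than $\e\log K$ on all of $\overline B_2$ when $\delta$ is small. For small $\delta$, we thus have on the overlaps
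\[
u_i^\delta\leq u_j^{K\delta}+O(\delta)<u_j^\delta+2\e\log K .
\]
Fix a smooth radial function $\chi$ equal to $0$ on $B_1$ and to $-1$ outside $B_{3/2}$, and put
\[
\tilde u\coloneqq\max_i\big(u_i^\delta+2\e(\log K)\chi(z_i)\big),
\]
where $i$ runs over the indices such that $B_2/G_i$ contains the given point. The $i$-th term does not attain the maximum where $|z_i|\geq3/2$. Hence $\tilde u$ is continuous and $(\theta+C\e\omega_P)$-psh, with $C$ independent of $\e$. The product $(\theta+C\e\omega_P+dd^c\tilde u)^k\wedge\gamma$ is a positive measure by \cite{BT76}, and its mass is $\int_P(\theta+C\e\omega_P)^k\wedge\gamma$ by Stokes' theorem. Now let $\e\to0$.
\end{proof}

We end this section by stating the results that we quote. None of them involves positivity of tangent sheaves.

\begin{thm}[{\cite{Cam04,GHS03,Ou}}]\label{thm-mrc}
A compact K\"ahler variety has a K\"ahler resolution which admits a fibration, with rationally connected general fiber, onto a compact K\"ahler manifold $Z$ with pseudo-effective canonical bundle.
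\end{thm}

Indeed, the base of the MRC fibration is not uniruled, and Ou's theorem \cite[Theorem 1.1]{Ou} says that $K_Z$ is then pseudo-effective. This is the only result that we take from a preprint, and \cite{MZa} uses it in the same way. See \cite{CP,LSWZ} for other treatments and \cite{BDPP13} for the projective case.

\begin{thm}[{Reeb stability; \cite[Theorem 2.15]{MM03}}]\label{thm-reeb}
If all leaves of a smooth foliation on a manifold are compact with finite holonomy, then the leaf space is a real orbifold. Its charts are small transversals modulo holonomy groups, and its changes of charts are holonomy maps.
\end{thm}

\begin{thm}\label{thm-yau}
Let $Y$ be a compact K\"ahler orbifold.
\begin{itemize}
\item[$(1)$] \textup{(Yau; see \cite{Fau19}.)} If the real first Chern class of the orbifold $Y$ vanishes, then $Y$ has a Ricci-flat K\"ahler metric.
\item[$(2)$] \textup{(Thurston, Bieberbach; see \cite[\S13.3 and \S7.5]{Rat06}.)} If $Y$ has a flat K\"ahler metric, then it is the orbifold quotient of $\C^s$ by a discrete cocompact subgroup of $\mathrm U(s)\ltimes\C^s$, and hence of a complex torus by a finite group acting faithfully.
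\end{itemize}
\end{thm}

The remaining facts serve only to verify Theorem \ref{thm-main} (3), once $\alpha$ has been constructed.

\begin{thm}\label{thm-std}
The following statements hold.
\begin{itemize}
\item[$(1)$] \textup{\cite[Theorem 3.45]{Kol07}} Analytic varieties have resolutions that are projective over compact sets and commute with smooth morphisms.
\item[$(2)$] \textup{\cite{Bai56,Bai57}, \cite[Lemma 1.11]{Ste77}} On a compact K\"ahler orbifold, the Hodge decomposition holds, positive line bundles are ample, and holomorphic forms extend to any resolution.
\item[$(3)$] \textup{\cite[IV.3.8 and IV.3.11]{Kol96}} A rationally connected projective manifold has no non-zero holomorphic form of positive degree. Rational connectedness is open and closed in smooth projective families.
\item[$(4)$] \textup{\cite[Proposition 2.4]{Mat23}} Let $H$ be an ample line bundle on a normal projective variety. A torsion-free sheaf $\mathcal E$ is pseudo-effective if and only if there is $k\geq1$ such that $\Sym^{[m]}\mathcal E\otimes H^k$ is generically globally generated for all $m\geq 1$. Here $\Sym^{[m]}$ is the reflexive hull of $\Sym^m$.
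\end{itemize}
\end{thm}

Statement (3) applies to projective families over an analytic base as well, since they are locally pulled back from a Hilbert scheme.

\section{Proof of the main result}

In this section, we fix the setup, prove three propositions on the MRC fibration, and then deduce Theorem \ref{thm-main}.

\begin{setup}\label{setup}
Let $X$ be as in Theorem \ref{thm-main}, with $n=\dim X$. Let $g_m$ be the metrics on $\Sym^m\Omega_{X_{\reg}}$ from Definition \ref{def-psef}, and let $\omega$ and $C_0$ be as in Lemma \ref{lem-kahler}. Take
\[
X\xleftarrow{\ \pi\ }\widetilde X\xrightarrow{\ \varphi\ }Z
\]
as in Theorem \ref{thm-mrc}, and put $s=\dim Z$ and $d=n-s$. We regard $\varphi$ as a map on the open set $X_1\subset X_{\reg}$ over which $\pi$ is an isomorphism; the complement of $X_1$ has codimension at least two. Fix a singular metric on $K_Z$ given in local coordinates by $|dy_1\wedge\dots\wedge dy_s|=e^{-\psi}$ with $\psi$ psh. In the three propositions below we assume $s>0$.
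\end{setup}

If $\rho$ is a potential of $\omega$ in a chart $q\colon U\to U/G$, then Lemma \ref{lem-psh} applies to $e^{2\rho}g_m$ on $q^{-1}(X_{\reg})$. For a constant section $e$, the function $\log|e|_{g_m}+\rho$ extends to a psh function on $U$. Thus $g_m$ is bounded near every point of $U$.

\begin{prop}\label{prop-reg}
In Setup \ref{setup}, the following statements hold.
\begin{itemize}
\item[$(1)$] There is a regular holomorphic foliation $\mathcal F$ on the orbifold $X$ whose conormal bundle $V\subset\Omega_X$ agrees with $\varphi^*\Omega_Z$ wherever $\varphi|_{X_1}$ is a submersion.
\item[$(2)$] For a local holomorphic frame $\xi$ of $V$, the function $D_{g_m}(\xi)$ is $\frac sm\omega$-psh, and its Lelong numbers are at most $C_0s/m$.
\item[$(3)$] If $t=(t_1,\dots,t_s)$ is a local submersion defining $\mathcal F$, then over $X_1$ we have
\[
\varphi^*\big(e^{2\psi}|dy_1\wedge\dots\wedge dy_s|^2\big)=e^{2b(t)}|dt_1\wedge\dots\wedge dt_s|^2
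\]
with $b$ pluriharmonic. Here $|\tau|^2$ stands for the form $\sqrt{-1}^{\,s^2}\tau\wedge\bar\tau$.
\end{itemize}
\end{prop}

\begin{proof}
Let $q\colon U\to U/G$ be a chart with $U$ a ball, and put $U_1=q^{-1}(X_1)$. The double dual of $q^*\pi_*\varphi^*K_Z$ is invertible, hence trivial, and its natural map to $\Omega^s_U$ extends from $U_1$ to $U$. Take the image of a generator and divide out the divisorial zeros. We obtain a holomorphic $s$-form $\tau$ on $U$, unique up to a unit, which vanishes only in codimension at least two and satisfies
\[
\varphi^*(dy_1\wedge\dots\wedge dy_s)=a\tau
\]
locally on $U_1$, with $a$ holomorphic. The function $b\coloneqq\psi\circ\varphi+\log|a|$ is independent of the coordinates $y$, and extends to a psh function on $U$.

On $\{\tau\neq0\}$ the form $\tau$ is decomposable and integrable, because it is so on a dense set. It defines there an integrable subbundle $V\subset\Omega_U$ of rank $s$. On $\{\tau\neq0\}\cap q^{-1}(X_{\reg})$, put
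\[
w_m\coloneqq D_{g_m}(\xi),\quad\text{where $\xi$ is a frame of $V$ with }\xi_1\wedge\dots\wedge\xi_s=\tau .
\]
By \eqref{eq-D} and Lemma \ref{lem-psh}, $w_m$ is independent of $\xi$ and extends to an $\frac sm\omega$-psh function on $U$.

If $\tau$ is multiplied by a unit $h$, then $w_m$ increases by $\log|h|$ and $b$ decreases by $\log|h|$. Hence the function $u_m\coloneqq w_m+b$ and the current $dd^cb$ are globally defined on $X$, and
\[
0\leq dd^cb\leq\frac sm\omega+dd^cu_m .
\]
Integrating against $\omega^{n-1}$ and letting $m\to\infty$, we get $dd^cb=0$. In particular $b$ is smooth, and Lemma \ref{lem-kahler} gives
\begin{equation}\label{eq-lelong}
\nu(w_m,z)=\nu(u_m,z)\leq C_0s/m\qquad\text{for all }z\in U.
\end{equation}

To evaluate $w_m$ at a point, we may take the $\xi_i$ orthogonal and of equal length $\|\tau\|^{1/s}$ for the Euclidean norm. Since $g_m$ is locally bounded, \eqref{eq-D} shows that $w_m\leq\log\|\tau\|+O(1)$ locally on $U$. At a zero of $\tau$ we would therefore have $\nu(w_m,\cdot)\geq1$ for all $m$, contradicting \eqref{eq-lelong}. So $\tau$ has no zeros, which proves (1). Now (2) follows from \eqref{eq-D} and \eqref{eq-lelong}.

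For (3), take $\tau=dt_1\wedge\dots\wedge dt_s$. On the dense open set where $\varphi$ is a submersion, $y$ and $a$ are locally functions of $t$. Hence the smooth function $b$ depends only on $t$.
\end{proof}

Linearizing the action of the isotropy groups, we find at every point of $X$ a \textit{foliated chart}: $U=B\times W$ is a product of balls in $\C^d$ and $\C^s$, the group $G$ lies in $\mathrm U(d)\times\mathrm U(s)$, and the plaques of $\mathcal F$ are the sets $B\times\{t\}$. The volume argument in the next proof is classical; compare \cite{EMS77,Per01}.

\begin{prop}\label{prop-leaf}
The leaf space $Y$ of $\mathcal F$ is a compact orbifold with a Ricci-flat K\"ahler form $\eta$. In small foliated charts, the quotient map $f\colon X\to Y$ is the projection $B\times W\to W$. The leaves over a dense open subset of $Y$ are bimeromorphic to rationally connected manifolds.
\end{prop}

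\begin{proof}
Cover $X$ by finitely many foliated charts $q_i\colon B_i\times W_i\to X$, with groups $G_i$, each relatively compact in a larger one. The integral of $\omega_X^d$ over a plaque is positive and depends continuously on the plaque, so it is bounded below by some $c>0$.

Let $Z^\circ\subset Z$ be a dense Zariski open set over which $\varphi$ is smooth with rationally connected fibers, and let $X^\circ=X_1\cap\varphi^{-1}(Z^\circ)$. For $x\in X^\circ$, let $F\subset X$ be the image of the fiber of $\widetilde X\to Z$ through $x$. It is bimeromorphic to that fiber, and $v=\int_F\omega_X^d$ is independent of $x$. The projection to $W_i$ is locally constant on $q_i^{-1}(F\cap X^\circ)$, which is dense in $q_i^{-1}(F)$ and has pure dimension $d$. So $q_i^{-1}(F)$ is a union of plaques, and there are at most $|G_i|v/c$ of them. Being connected, $F$ is a leaf. Thus there is an integer $N$ such that every leaf meeting $X^\circ$ consists of at most $N$ plaques.

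Changes of charts, including the elements of the $G_i$, induce local biholomorphisms of $\coprod W_i$. Let $\mathcal H_t$ be the set of germs at $t$ of their compositions. We claim that $|\mathcal H_t|\leq N$ for every $t$. Otherwise, by the identity theorem, $N+1$ of these germs would take distinct values at all points near $t$ outside a proper analytic subset. Some leaf meeting $X^\circ$ would then have more than $N$ plaques. The claim shows that every leaf is compact and has finite holonomy.

The unitary frame bundle of the orbifold $X$ is a compact manifold. The local submersions to the $W_i$ define a smooth foliation on it, whose leaves are the preimages of the leaves of $\mathcal F$ (as $\mathrm U(n)$ is connected) and whose holonomy germs belong to the sets $\mathcal H_t$. By Theorem \ref{thm-reeb}, $Y$ is a compact orbifold whose charts are small open subsets of the $W_i$. The changes of charts are holomorphic, and $f$ has the stated form.

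The current $f_*(\omega^{d+1})$ is closed. By a partition of unity, it is a finite sum of fiber integrals $\int_B\chi\,\omega^{d+1}$ in small foliated charts, with $\chi\geq0$ smooth and compactly supported. Each of these is a smooth semi-positive $(1,1)$-form, and is positive at $t$ if $\chi\not\equiv0$ on $B\times\{t\}$. So $Y$ is K\"ahler. By Proposition \ref{prop-reg} (3), the forms $e^{2b(t)}|dt_1\wedge\dots\wedge dt_s|^2$ glue to a volume form on $Y$ whose Ricci form is zero. Theorem \ref{thm-yau} (1) now gives $\eta$.
\end{proof}

The computation in the next proof is a pointwise form of the usual argument with the Segre class $c_1^2-c_2$; compare \cite{DPS94}.

\begin{prop}\label{prop-flat}
The metric $\eta$ is flat.
\end{prop}

\begin{proof}
This is clear for $s=1$, so let $s\geq2$. Let $P\to X$ be the orbifold bundle of lines in $V=f^*\Omega_Y$. We omit pull-backs to $P$ from the notation. Put $\theta=dd^c\log|v|_\eta$, where $v$ is a local holomorphic generator of the tautological line. For large $C$, the form $\omega_P=\theta+C\omega$ is K\"ahler and $\omega_P\geq\omega$. By Lemma \ref{lem-psh}, the function
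\[
\ell_m([v])\coloneqq\frac1m\log|v^m|_{g_m}-\log|v|_\eta ,
\]
defined over $X_{\reg}$, extends to a $(\theta+\frac1m\omega_P)$-psh function on $P$.

Suppose that $\ell_m$ has Lelong number at least $\e\in(0,1]$ at a point $(z,[v])$. Choose a frame $\xi$ of $V$ with $\xi_1(z)=v$, and apply Lemma \ref{lem-key} to $e^{2\rho}g_m$ in this frame. Together with Proposition \ref{prop-reg} (2), it gives
\[
(\e/4)^s\leq C_0s/m .
\]
Hence the Lelong numbers of $\ell_m$ tend to zero uniformly, and Lemma \ref{lem-nef} yields
\begin{equation}\label{eq-segre}
\int_P\theta^{s+1}\wedge\eta^{s-2}\wedge\omega^d\geq0 .
\end{equation}

We compute the integrand at a point $(z,[v])$, using a normal frame of $\Omega_Y$ at $f(z)$. There $\theta=\theta_0+R_v$, where $\theta_0$ is the Fubini--Study form of the fiber $\mathbb P^{s-1}$ and
\[
R_v=-\frac{\langle\sqrt{-1}\Theta_\eta(\Omega_Y)v,v\rangle}{2|v|^2}
\]
is a real $(1,1)$-form on the tangent space of $Y$. Since $\eta$ is K\"ahler and Ricci-flat, the eigenvalues $\lambda_j$ of $R_v$ with respect to $\eta$ have sum zero. Therefore
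\[
s(s-1)\,R_v^2\wedge\eta^{s-2}=\sum_{j\neq k}\lambda_j\lambda_k\,\eta^s=-\sum_j\lambda_j^2\,\eta^s .
\]
For degree reasons, $\theta_0^s=0$ and $R_v^3\wedge\eta^{s-2}=0$. So the integrand in \eqref{eq-segre} is a negative constant times
\[
\Big(\sum_j\lambda_j^2\Big)\,\theta_0^{s-1}\wedge\eta^s\wedge\omega^d .
\]
As $\theta_0^{s-1}\wedge\eta^s\wedge\omega^d$ is a volume form, \eqref{eq-segre} forces $R_v=0$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $s=0$, let $Y$ be a point. In all cases, Proposition \ref{prop-flat} and Theorem \ref{thm-yau} (2) allow us to write $Y=A/\Gamma$ as an orbifold, where $A$ is a complex torus and $\Gamma$ is a finite group acting faithfully.

For a small foliated chart $U=B\times W$ with group $G$, the map $U\to Y$ lifts to a map $\lambda\colon U\to A$, namely the projection to $W$ followed by an open embedding. By the identity theorem, every holomorphic lift over a connected open subset of $U$ equals $\gamma\circ\lambda$ for a unique $\gamma\in\Gamma$. Let $L_U$ be the finite set of lifts, and let $G$ act on $U\times L_U$ by $g(z,\lambda)=(gz,\lambda\circ g^{-1})$. The spaces $(U\times L_U)/G$ glue to a finite cover $X'\to X$ which is \'etale over $X_{\reg}$, and $(z,\lambda)\mapsto\lambda(z)$ defines $\alpha\colon X'\to A$. The stabilizer $G_\lambda$ of $\lambda$ acts trivially on $W$. Hence, locally on $X'$, the map $\alpha$ is the projection
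\begin{equation}\label{eq-product}
(B/G_\lambda)\times W\longrightarrow W .
\end{equation}

Write $F_a=\alpha^{-1}(a)$. If $a$ has trivial stabilizer in $\Gamma$, then at each point of the corresponding leaf exactly one lift takes the value $a$. In this case $X'\to X$ is \'etale along $F_a$ and maps $F_a$ isomorphically onto that leaf. As $\alpha$ is proper and open, it follows that $X'$ is connected, and by Stein factorization all fibers are connected. By Proposition \ref{prop-leaf}, there is a dense open set $A^\circ\subset A$ of points with trivial stabilizer whose fibers are bimeromorphic to rationally connected manifolds.

By \eqref{eq-product}, $\alpha$ is flat and its fibers are reduced with quotient singularities. In particular they are klt, and they are irreducible because they are normal and connected. The singular locus of $X'$ is locally $\operatorname{Sing}(B/G_\lambda)\times W$. So the image of each of its irreducible components is an analytic set with non-empty interior, and equals $A$. The two claims below complete the proof.

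\begin{claim}\label{claim-proj}
The morphism $\alpha$ is projective, and all its fibers are rationally connected.
\end{claim}

For $a\in A^\circ$, the orbifold $F_a$ has no non-zero holomorphic $1$-forms or $2$-forms, by Theorem \ref{thm-std} (2) and (3). Hence a holomorphic $2$-form on $X'$ is a section of the trivial bundle $\alpha^*\Omega_A^2$, first over $A^\circ$ and then everywhere. It is therefore pulled back from $A$.

We now follow the argument of Claudon and H\"oring \cite[Section 3]{CH}. The form $\omega$ pulls back to an orbifold K\"ahler form on $X'$. By the Hodge decomposition, a class $c\in H^2(X',\mathbb Q)$ close to $[\omega]$ is represented by $\omega'+\alpha^*\sigma$, with $\omega'$ K\"ahler and $\sigma$ a constant real $2$-form on $A$. Integration along the fibers is Poincar\'e dual to $\alpha^*$, so it preserves rational classes. We have
\[
r\coloneqq\alpha_*(c^d)=\int_{F_a}\omega'^d\in\mathbb Q_{>0},\qquad
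\alpha_*(c^{d+1})=[\alpha_*(\omega'^{d+1})]+(d+1)r[\sigma].
\]
Consequently
\[
c-\frac{\alpha^*\alpha_*(c^{d+1})}{(d+1)r}=\Big[\omega'-\frac{\alpha^*\alpha_*(\omega'^{d+1})}{(d+1)r}\Big]
\]
is a rational class of type $(1,1)$ which is positive on every fiber. By the exponential sequence, a positive multiple of it is $c_1(H)$ for a line bundle $H$. By Theorem \ref{thm-std} (2), $H$ is ample on every fiber, so $\alpha$ is projective.

By \eqref{eq-product} and Theorem \ref{thm-std} (1), there is a resolution $\widehat X\to X'$ which is smooth and projective over $A$ and resolves every $F_a$. The fibers of $\widehat X$ over $A^\circ$ are rationally connected. By Theorem \ref{thm-std} (3), all of its fibers are, and hence so are all the $F_a$.

\begin{claim}
The tangent sheaf of a very general fiber is pseudo-effective.
\end{claim}

By \eqref{eq-product}, the sheaf $\mathcal S_{m,k}\coloneqq\Sym^{[m]}T_{X'/A}\otimes H^k$ is flat over $A$ and restricts to $\Sym^{[m]}T_{F_a}\otimes H^k$ on each fiber. By Grauert's theorem, there is a countable union $\Sigma\subset A$ of proper analytic subsets outside which all the sheaves $\alpha_*\mathcal S_{m,k}$ commute with base change. By Fubini's theorem, we can choose $a_0\in A^\circ\setminus\Sigma$ such that every $g_m$ is positive definite almost everywhere on the regular locus of $F=F_{a_0}$. The restricted metrics show that $E=T_{X'}|_F$ is pseudo-effective. By Theorem \ref{thm-std} (4), there is $k$ such that all the sheaves $\Sym^{[m]}E\otimes H^k$ are generically globally generated.

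As in \cite{HIM22}, we pass from $E$ to $T_F$ by contraction with the pull-back $\tau$ of a non-zero holomorphic $s$-form on $A$. Over $F_{\reg}$, the formula
\[
v_0^m\otimes\dots\otimes v_s^m\longmapsto\Big(\sum_{j=0}^s(-1)^j\tau(v_0,\dots,\widehat{v_j},\dots,v_s)\,v_j\Big)^m
\]
defines a bundle map $(\Sym^mE)^{\otimes(s+1)}\to\Sym^mT_F$. Indeed, the sum lies in $\ker d\alpha$ by Cramer's rule, and its $m$-th power is homogeneous of degree $m$ in each $v_j$. Taking $v_0\in T_F$ and $\tau(v_1,\dots,v_s)=1$, we see that this map is surjective. Put $l=(s+1)k$. By reflexivity, $\mathcal S_{m,l}|_F$ is generically globally generated for every $m$.

Since $a_0\notin\Sigma$, the cokernel of $\alpha^*\alpha_*\mathcal S_{m,l}\to\mathcal S_{m,l}$ is then supported on a proper analytic subset $C_m\subset X'$. By semicontinuity of fiber dimension and Remmert's theorem, the points $a$ with $F_a\subset C_m$ form a proper analytic subset $\Sigma_m\subset A$. For $a\notin\bigcup_m\Sigma_m$, all the sheaves $\Sym^{[m]}T_{F_a}\otimes H^l$ are generically globally generated. By Theorem \ref{thm-std} (4), $T_{F_a}$ is pseudo-effective.
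\end{proof}

\end{document}
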